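\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\kr}{\operatorname{cr}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\claim}[2]{\par\medskip\noindent\hangindent=30pt
  \makebox[30pt][l]{(#1)}{\sl #2}\par\medskip}

\title{\bf The Sharp Exponent for Crossing-Critical Graphs of Average Degree Six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hern\'andez-V\'elez, Salazar and Thomas proved that only finitely many
$k$-crossing-critical simple graphs have average degree at least six.
We show that the largest of them has $2^{(1/2+o(1))k}$ vertices. We also
show that the largest limiting average degree of an infinite family of
$k$-crossing-critical simple graphs is $6-2^{-(1/2+o(1))k}$. Thus the least
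$k$ that admits an infinite family of average degree at least
$6-\varepsilon$ is $(2+o(1))\log_2(1/\varepsilon)$.
\end{abstract}

\section{Introduction}

Throughout, {\em graphs} are finite and simple. We write $\kr(G)$ for the
{\em crossing number} of $G$, the least number of crossings in a drawing of
$G$. We call $G$ {\em $k$-crossing-critical} when $\kr(G-e)<k\le\kr(G)$ for
all edges $e$.

Richter and Thomassen~\cite{RT} showed that such a graph satisfies
$\kr(G)\le2.5k+16$; see~\cite{CGHMW} for a recent improvement. By Euler's
formula, large $k$-crossing-critical graphs therefore have average degree at
most $6+o(1)$. Constructions beginning with Salazar~\cite{Sal} and completed
by Bokal~\cite{Bok} realize every rational number in $(3,6)$ as the average
degree of an infinite family, for a suitable $k$. Hlin\v{e}n\'y's
families~\cite{Hli} have average degrees approaching $6-8/(k+1)$.

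Hern\'andez-V\'elez, Salazar and Thomas~\cite{HST} excluded the value six.
They proved that a $k$-crossing-critical graph on $n$ vertices with average
degree at least $6-r/n$ has $n$ bounded in terms of $k$ and $r$. Their bound
comes from Ramsey's theorem. Degrees in infinite families were studied further
in~\cite{BBDH}, and Dvo\v{r}\'ak, Hlin\v{e}n\'y and Mohar~\cite{DHM} described
the structure of all sufficiently large $k$-crossing-critical graphs.

How large can the graphs of average degree six be, and how close to six can an
infinite family come? Let $n(k)$ be the largest order of a
$k$-crossing-critical graph of average degree at least six. Let $d(k)$ be the
upper limit of the average degree of $k$-crossing-critical graphs as their
order tends to infinity. We determine the exponential rate of both functions.

\begin{theorem}\label{thm:main}
As $k\to\infty$, we have $n(k)=2^{(1/2+o(1))k}$ and
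$d(k)=6-2^{-(1/2+o(1))k}$.
\end{theorem}

\noindent
Both upper bounds come from one inequality.

\begin{theorem}\label{thm:edges}
There is an absolute constant $c$ such that every $k$-crossing-critical graph
$G$ with $n$ vertices and $m$ edges satisfies
$$m\le\bigl(3-2^{-k/2-ck^{14/15}}\bigr)n+5\kr(G).$$
\end{theorem}

\noindent
In particular, average degree at least $6-r/n$ forces
$n\le2^{k/2+o(k)}(r+1)$, uniformly in $r\ge0$. Our examples give
$n(k)\ge2^{k/2-O(\log k)}$ and $d(k)\ge6-40\cdot2^{-k/2}$ for large $k$. We do
not determine the lower order term in the exponent.

The proof of Theorem~\ref{thm:edges} peels the triangulated part of an optimal
drawing, one layer of faces at a time. A layer at most doubles the number of
faces removed. We would like every layer that surrounds an edge $e$ to account
for two crossings in an optimal drawing of $G-e$. One crossing is provided by
redrawing bridges, as in~\cite{HST}. The second can be missing in two ways.
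In the first, $e$ lies on a shortest dual path; this is the situation studied
for near-planar graphs by Riskin~\cite{Ris} and by Cabello and
Mohar~\cite{CM}. In the second, part of the triangulation is folded over,
which can save crossings, as Mohar~\cite{Moh} observed. Our main step,
Lemma~\ref{lem:twist}, shows that a fold costing $s$ crossings can end in only
$2^{s/2+o(s)}$ places.

Drawings are piecewise linear and lie on the sphere. A drawing is {\em good}
if edges are simple arcs, adjacent edges do not cross, other pairs meet at
most once and transversally, and no three edges cross at one point. Optimal
drawings may be taken to be good. In a good drawing, two vertex-disjoint
closed walks cross an even number of times. We write $\poly(k)$ for a quantity
bounded by a fixed polynomial in $k$. We need the following result of
Hlin\v{e}n\'y and Salazar~\cite{HS}, which also follows from Lemmas~3.2
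and~3.4 of~\cite{HST} and the bound of~\cite{RT}.

\begin{theorem}\label{thm:HS}
Any two vertices of a $k$-crossing-critical graph are joined by only $O(k^2)$
internally disjoint paths.
\end{theorem}

Sections~\ref{sec:core}--\ref{sec:grow} establish Theorem~\ref{thm:edges}.
Section~\ref{sec:build} gives the examples and deduces
Theorem~\ref{thm:main}.

\section{Finding a core}\label{sec:core}

Until the proof of Theorem~\ref{thm:edges} at the end of
Section~\ref{sec:grow}, let $G$ be a $2$-connected $k$-crossing-critical graph
with $n$ vertices and $m$ edges, and let $\gamma$ be a good optimal drawing of
it. Turn the crossings into vertices, and add edges to obtain a simple
triangulation $T$. An edge of $T$ is {\em real} if it is an uncrossed edge of
$G$. The number $\varphi$ of other edges satisfies
$$\varphi\le3(n+\kr(G))-6-(m-2\kr(G))=3n-m+5\kr(G)-6.$$
A face of $T$ is {\em bad} if it has an edge that is not real. The vertices of
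bad faces are {\em terminals}. The {\em apexes} of an edge are the third
vertices of its two faces.

Paths of faces, distances between faces, and connected sets of faces refer to
the dual of $T$, which is cubic. We identify a set $\Theta$ of faces with the
union of their closures, and with the corresponding subgraph of $T$. An edge
is {\em interior} to $\Theta$ if both of its faces are in $\Theta$, and is a
{\em boundary} edge if exactly one is. A {\em disk} is the set of faces on one
side of a cycle.

A {\em witness} for an edge $e$ is a good drawing $\delta$ of $G-e$ whose
number of crossings $\kr(\delta)$ is less than $k$. Given a witness and a set
$\Theta$ with no bad face, let $b(\Theta)$ count the crossings that involve an
edge of $\Theta$. Let $\out(\Theta)$ count those that involve a boundary edge
and no interior edge. If all edges of $\Theta'$ are interior to $\Theta$, then
$b(\Theta')\le b(\Theta)-\out(\Theta)$.

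\begin{lemma}\label{lem:redraw}
Let $\Theta$ be a connected set of faces with at most one terminal, and let
$H$ be the subgraph of $T$ induced by its vertices. Every face of $H$ that is
not a face of $T$ contains exactly one $H$-bridge of $G$, and this bridge is
attached to all vertices of that face. Moreover, $\out(\Theta)\ge1$ in every
witness for an interior edge of $\Theta$.
\end{lemma}

\begin{proof}
The graph $H$ is $2$-connected and its edges are real. Let $\Phi$ be a face of
$H$ that is not a face of $T$. Its boundary cycle has no chord in $\Phi$. The
faces of $T$ in $\Phi$ that meet a non-terminal vertex of this cycle are not
bad. Their vertices inside $\Phi$ induce a connected subgraph of $G$, adjacent
to every vertex of the cycle. Any other bridge in $\Phi$ would have at most
one attachment, contrary to $2$-connectivity.

Suppose that $\out(\Theta)=0$ in a witness $\delta$. Each component of the set
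of faces outside $\Theta$ is bounded by a cycle $C$. The curve $\delta(C)$ is
simple, and each $H$-bridge in this component is drawn by $\delta$ on one side
of it. So we can draw $H$ as in $\gamma$ and copy each bridge from $\delta$
into its own face of $H$. This gives $\kr(G)<k$, a contradiction.
\end{proof}

If $Z$ is a connected set of faces, the components of its complement are
disks, called the {\em cells} of $Z$. We separate vertices by fundamental
cycles, in the manner of Lipton and Tarjan~\cite{LT}.

\begin{lemma}\label{lem:sep}
Let $Z$ be connected, with every face within distance $k$ of $Z$. Given $r$
vertices, we can add at most $2kr$ faces to $Z$, keeping it connected, so that
no cell contains two of these vertices.
\end{lemma}

\begin{proof}
Extend a spanning tree of $Z$ by shortest paths to a spanning tree of the
dual. The edges of $T$ that it does not cross form a spanning tree of $T$.
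Choose fewer than $r$ edges that pairwise separate the given vertices in the
latter tree. For each chosen edge, add the paths from its two faces to $Z$.
Any two of the vertices are now separated by a dual cycle within the enlarged
set.
\end{proof}

\begin{lemma}\label{lem:core}
There is a connected set $Z_0$ of at most $\poly(k)\varphi$ faces that
contains all bad faces, is within distance $k$ of every face, and has no cell
with two terminals.
\end{lemma}

\begin{proof}
A {\em link} is a path of at most $2k$ faces, none bad, from a face at a
terminal $x$ to a face at a terminal $y\ne x$. Take a maximal family of links
with no face in common. Arcs drawn through them form a plane multigraph on the
$O(\varphi)$ terminals. Consider the links joining one pair $x,y$, in cyclic
order. Each contains an $x$--$y$ path of $G$ lying between the arcs of the two
neighboring links. Taking every second link and using Theorem~\ref{thm:HS}, we
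see that there are $O(k^2)$ of them. Thus the set $Z$ of faces that are bad or
in a chosen link has size $O(k^3\varphi)$.

Let $e$ be real, and let $\Theta_i$ consist of the faces within distance $i$
of a face at $e$. If $\Theta_{k-1}$ had at most one terminal,
Lemma~\ref{lem:redraw} applied to $\Theta_0,\ldots,\Theta_{k-1}$ would give
$k$ crossings in a witness for $e$. So $\Theta_{k-1}$ contains a bad face or a
link, and hence a face of $Z$. Therefore every face is within distance $k$ of
$Z$. We can connect $Z$ by adding at most $2k$ faces per component. Finally,
apply Lemma~\ref{lem:sep} to the terminals.
\end{proof}

A {\em core} is a connected set of faces containing $Z_0$. For a core $Z$, let
$Z^{+i}$ be the set of faces within distance $i$ of $Z$, and put $Z^+=Z^{+1}$.
A core $Z$ has at most $|Z|+2$ boundary edges, so
$$|Z^+|+2\le2(|Z|+2).$$
The {\em depth} of an edge relative to $Z$ is the least distance from one of
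its faces to $Z$. Applying Lemma~\ref{lem:redraw} to cells of
$Z,Z^+,Z^{+2},\ldots$ gives the following.

\begin{lemma}\label{lem:depth}
If $e$ is interior to a cell $\Delta$ of a core, then its depth is at most
$b(\Delta)$, computed in any witness for $e$.\qed
\end{lemma}

\noindent
This already yields $n\le\poly(k)2^k\varphi$. To halve the exponent we need
cells with short boundaries. We obtain them by the tripod argument familiar
from~\cite{DJMMUW}.

\begin{lemma}\label{lem:refine}
Every core $Z$ is contained in a core $Z'$ with $|Z'|\le\poly(k)|Z|$ such that
each cell of $Z'$ has at most one vertex of $Z^+$ and at most $100k$ boundary
edges.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:sep} gives the first property. Suppose that a cell has boundary
length $p>100k$, and divide its boundary into three nearly equal arcs. Every
face of the cell is joined to some arc by a path of at most $k$ faces in the
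cell. By Sperner's lemma there are three such paths, one to each arc, whose
first faces share a vertex. Add them to the core. No new cell has edges on all
three arcs. Hence each new cell has boundary length less than $p$, and the sum
of these lengths is at most $p+9k$. By induction, at most $\max(0,p-10k)$ such
operations suffice for a cell of boundary length $p$.
\end{proof}

\noindent
From now on $Z'$ denotes a fixed core obtained from $Z$ by this lemma.

\section{Peeling a disk}\label{sec:peel}

A disk $\Theta$ is {\em cheap} in a witness if $\out(\Theta)=1$ and the
crossing counted is between a boundary edge and an edge not in $\Theta$.

\begin{lemma}\label{lem:levels}
Let $\Delta_0\supseteq\cdots\supseteq\Delta_r$ be disks in a cell of a core,
with all edges of $\Delta_{i+1}$ interior to $\Delta_i$. Suppose that
$b(\Delta_0)\le a$ and $b(\Delta_r)>a-2r+1$ in a witness for an interior edge
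of $\Delta_r$. Then for some $1\le i<r$ we have $b(\Delta_i)=a-2i+1$, and
there is a cheap disk $\Theta$ with
$\Delta_i\subseteq\Theta\subseteq\Delta_{i-1}$. Moreover, $\Theta$ is either
$\Delta_i$ or the smallest disk in $\Delta_{i-1}$ containing $\Delta_i$ and
one adjacent face.
\end{lemma}

\begin{proof}
Let $i+1$ be the least index $j$ with $b(\Delta_j)>a-2j+1$. By
Lemma~\ref{lem:redraw} we have $i\ge1$, $b(\Delta_i)=a-2i+1$ and
$\out(\Delta_i)=1$. Also $b(\Delta_{i-1})-b(\Delta_i)\le2$. We may assume that
$\Delta_i$ is not cheap, so two edges $f,f'$ of its boundary $C$ cross.

Let $t,t'$ be the faces outside $\Delta_i$ at $f,f'$. They are distinct, since
$f$ and $f'$ are not adjacent. Let $\Theta$ be the smallest disk in
$\Delta_{i-1}$ containing $\Delta_i$ and $t$, and let $F$ be the set of its
boundary edges not on $C$. Define $\Theta',F'$ from $t'$. The set $F$ consists
of the two edges of $t$ at its third vertex $z$, or of just one of them if
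$z\in C$.

Since $f$ is interior to $\Theta$, a crossing counted by $\out(\Theta)$
involves no edge of $\Delta_i$. It is therefore between an edge of $F$ and an
edge not in $\Theta$. The same holds for $\Theta'$. If neither disk is cheap,
then $\out(\Theta)$ and $\out(\Theta')$ must count the same two crossings, and
no other crossing is counted by $b(\Delta_{i-1})$ but not by $b(\Delta_i)$.

The sets $F,F'$ are disjoint, because a common edge would be a chord of $C$
with $t$ and $t'$ on the same side of it. So both crossings are between $F$
and $F'$, and the triangles $t,t'$ cross exactly three times. They must share
a vertex, which by symmetry is $z$. If $z$ is the third vertex of $t'$, all
edges of $F\cup F'$ are adjacent. Otherwise $z\in C$, and the single edge of
$F$ can cross only the edge of $t'$ opposite $z$. Either way we have a
contradiction.
\end{proof}

Let $Z$ be a core, and let $\Theta$ be a disk in a cell of $Z'$, with boundary
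$C$. The set $Z$ lies in one face of the subgraph induced by the vertices of
$\Theta$. The complement of that face is a disk $\bar\Theta$, the {\em hull}
of $\Theta$, and it lies in a cell of $Z$. Its boundary $\bar C$ arises from
$C$ by replacing some subpaths by chords. For an edge $f$ of $C$, let $\bar f$
be the edge of $\bar C$ that equals $f$ or replaces a subpath containing $f$.
By Lemma~\ref{lem:redraw}, the edges of $G$ outside the hull form a single
bridge $B$, attached to all vertices of $\bar C$.

Let $x$ be a boundary vertex of a disk $\Delta$. A {\em geodesic of $\Delta$
from $x$} is a shortest path in $\Delta$ from the set of faces at $x$ to some
given face that has a boundary edge. An edge {\em lies on} the geodesic if its
two faces are consecutive on it. Such an edge is never incident with $x$.

\begin{lemma}\label{lem:cheap}
Let $\Theta$ be as above. Suppose that it is cheap in a witness $\delta$ for
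an interior edge $e$, the crossing being between $f\in E(C)$ and $g$. Then
either
\begin{itemize}
\item[\rm(i)] $\kr(G)\le\kr(\delta)+1$, and $e$ lies on a geodesic of
$\bar\Theta$ with at most $b(\bar\Theta)+1$ faces, or
\item[\rm(ii)] $g$ is a real edge of $B$ with both apexes on $\bar C$.
\end{itemize}
\end{lemma}

\begin{proof}
The curve $\delta(C)$ is simple. If $g\notin B$, then $B$ lies on one side of
it, and drawing the hull on the other side gives $\kr(G)<k$. So $g\in B$.
Remove the attachments from $B$ and cut $g$ where it crosses $f$. This leaves
two connected parts, one on each side of $\delta(C)$. Each part has an
attachment, since $G$ is $2$-connected. Assume that (ii) fails.

\claim{1}{One part has a single attachment $x$, and the other part is also
attached at $x$.}

Suppose first that $g$ has an end $x$ on $\bar C$, so that one part is a piece
of $g$. Consider the two faces outside the hull that contain the edges of
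$\bar C$ at $x$. Neither is bad, and each contains an edge of $B$ at $x$.
Since (ii) fails, one of these edges differs from $g$, as required.

Suppose next that $g$ has no end on $\bar C$. Consider the faces outside the
hull that meet a vertex of $\bar C$ not in $Z^+$. Neither they nor their
neighbors are bad. If $g$ were an edge of one of them, its other apex would be
off $\bar C$. Then $g$ would lie in a triangle of $B-V(C)$, which is
impossible. So the edges of $B$ in these faces belong to one part, which is
attached to all of $\bar C$. The other part can be attached only at a vertex
of $Z^+$. Thus (1) holds.

\smallskip
By (1), $B$ has a cycle $K$ through $g$ that meets the hull only in $x$. Let
$\lambda$ be the least number of edges crossed by a curve that starts at $x$,
runs in the hull, and leaves it across $\bar f$. Let $c_B$ count the crossings
of $\delta$ within $B$. Shrink the part attached only at $x$ towards $x$, draw
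the hull without crossings on that side of $\delta(C)$, and route $g$ along
such a curve. This shows that $\kr(G)\le c_B+\lambda$. As
$\kr(\delta)\ge c_B+1$, we have $\lambda>1$, so $\bar f$ is not incident with
$x$.

By planar duality and Menger's theorem, $\lambda$ is the maximum number of
edge-disjoint paths in $\bar\Theta-x$ between the two components of
$\bar C-x-\bar f$. The path $C-x$ crosses $K$ exactly once, so every such path
that avoids $e$ crosses $K$. Since $\kr(\delta)<c_B+\lambda$, deleting $e$
must reduce the maximum to $\lambda-1$. Hence $e$ is in a minimum cut, and so
it lies on a geodesic with $\lambda$ faces. Also
$b(\bar\Theta)\ge\lambda-1$ and $\kr(\delta)\ge c_B+\lambda-1$. This is (i).
\end{proof}

In case (ii) we call $g$ a {\em defect}, and we use the following notation.
Let $w,w'$ be its apexes. They are not both in $Z^+$, so neither face at $g$
is in $Z$. An arc from $w$ to $w'$ through these two faces divides the
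complement of the hull into two regions, one of which contains $Z$. Write
$g=uv$ with $v$ on the side of $Z$. Let $L$ be the $w$--$w'$ subpath of
$\bar C$ on that side, and let $P$ be the corresponding subpath of $C$. We
have $v\notin C$, since $\bar C$ has no chord outside the hull. Let $D$ be the
disk bounded by $L\cup wvw'$ that contains the hull. It lies in a cell of $Z$.

Call $vw$, $vw'$ and the edges of $G$ not in $D$ the {\em outer} edges. With a
piece of $g$, they form one of the two parts of $B$. Thus they lie on one side
of $\delta(C)$, and their attachments are exactly the vertices of $L$. By
drawing $D-v$ as in $\gamma$ on the other side, we obtain the next lemma.

\begin{lemma}\label{lem:defect}
A defect has a witness all of whose crossings are crossings of $\delta$ that
involve no edge of $\Theta$.\qed
\end{lemma}

\section{Counting defects}\label{sec:count}

If $b(\Theta)$ is large, Lemma~\ref{lem:defect} says that deleting a defect
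saves many crossings. We now show that few edges have this property.

\begin{lemma}\label{lem:twist}
Fix a core $Z$, a disk $\Theta$ in a cell of $Z'$, edges $f,g_0$, and an
integer $s\ge1$. Let $X$ be a set of interior edges of $\Theta$. Suppose that
each $g\in X$ has a witness $\delta_g$ with $\kr(\delta_g)<k-(5s)^6$ in which
$\Theta$ is cheap, the defect $g_0$ crosses the boundary edge $f$, and the
associated disk $D$ satisfies $b(D)\le s$. Then $|X|=O(s^52^{s/2})$.
\end{lemma}

\begin{proof}
Assume that $X\ne\emptyset$. We use the notation above with $g_0=uv$, and
picture $D$ with $v$ at the top and $L$ at the bottom. For a path $Q$, let
$Q^\circ$ denote $Q$ without its ends.

Given $g\in X$, let $E$ be the closed side of $\delta_g(C)$ containing the
outer edges, and let $E'$ be the other closed side. To {\em complete}
$\delta_g$ means to keep the outer edges, draw $D-v$ in $E'$ with the vertices
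of $L$ in place, and insert $g_0$. Every completion creates more than $(5s)^6$
new crossings.

\claim{1}{The edge $f$ is on $P$, and $L$ has an internal vertex. For each
$g\in X$, the image under $\delta_g$ of the edges not in $D$ contains an arc
$M_g$ from $w$ to $w'$ that meets $\delta_g(D-g)$ only in its ends.}

No curve in $E$ from $v$ to $\delta_g(C)\setminus\delta_g(P)$ crosses the
outer edges at most $2s$ times, for otherwise we could complete $\delta_g$ by
drawing $D-v$ as in $\gamma$. In particular $f\in P$. If $L$ were a single
edge, the mirror image of that drawing of $D-v$ would give a completion with
no new crossing.

From the image of the edges not in $D$, remove small neighborhoods of $v$, of
the vertices of $L^\circ$, and of the at most $s$ crossings with edges of $D$.
Suppose that the remainder does not join $w$ to $w'$. Then some arc in $E$
avoids it and runs from $\delta_g(C)\setminus\delta_g(P)$ to
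$\delta_g(P^\circ)$. Follow this arc until it reaches the path $wvw'$ or the
neighborhood of $v$, and continue along that path to $v$. This curve has at
most $2s$ crossings, which we have just excluded. So (1) holds.

\claim{2}{If a path of $D-g-\{u,v\}$ is uncrossed in $\delta_g$ and joins the
two components of $P-f$, then it contains both $w$ and $w'$.}

Indeed, the triangle $uvw$ meets $P$ in $\delta_g$ only at $w$ and at the
crossing of $f$ with $g_0$. So it separates the two components, apart from
$w$ itself, and the path must contain $w$. The triangle $uvw'$ gives the same
for $w'$.

\smallskip
There are more than $(5s)^6$ edge-disjoint paths in $D-\{u,v\}$ between the
two components of $L-\bar f$. Otherwise we could complete $\delta_g$ by
routing $g_0$ from $u$ to $f$ along a minimum cut. Take these paths with no
internal vertex on $L$. For each $g$, at most $2s+1$ of them contain $g$ or
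are crossed in $\delta_g$. After discarding at most half of $X$, we may assume
that one of them, $A$, is present and uncrossed in every $\delta_g$. By (2),
it joins $w$ to $w'$ and avoids $P^\circ$. It divides $D$ into an upper disk,
containing $u$ and $v$, and a lower disk, containing $P$ and $L$.

Let $\emptyset\ne S\subseteq X$. Obtain $H_S$ from $D-v$ by deleting $S$ and
all edges crossed in some $\delta_g$ with $g\in S$. Let $N_S$ be the union of
the $w$--$w'$ paths of $H_S$. Its blocks form a chain. Let
$Y_S\subseteq V(A)$ consist of $w,w'$ and the cut vertices of $N_S$. A
{\em bead} is the disk in $D$ bounded by the outer cycle of a $2$-connected
block; its two {\em ends} are consecutive vertices of $Y_S$. Let $\Sigma_S$ be
the point set formed by the edges of $D$ and the beads, with $Y_S$ removed. We
write $g$ for the subscript $\{g\}$. For $g\in S$ we have
$\Sigma_S\subseteq\Sigma_g$, and $g$ lies in no bead, by
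Lemma~\ref{lem:redraw}.

\claim{3}{No component of $H_S-\{w,w'\}$ meets both $P^\circ$ and $N_S$.}

Let $K$ be a component meeting $P^\circ$. If it met $A$, a shortest path in
$K$ from $P^\circ$ to $A$, continued along $A$ to $w$ or $w'$, would violate
(2). So $K$ lies below $A$ and avoids $u$. By (2) again, it is not adjacent in
$H_S$ to both $w$ and $w'$, and (3) follows.

\claim{4}{If $|S|\le35s^2$, then $\Sigma_S$ contains an arc $R$ from $v$ to a
vertex of $L^\circ$.}

Suppose not. Let $\Sigma$ be the component of $\Sigma_S$ containing $v$, and
hence $u$. For some $g\in S$, draw $D-v$ in $E'$ as in $\gamma$, meeting the
boundary only in $V(L)$. Erase the edges not in $H_S$, except those enclosed
by a cycle of $H_S$. At most $105s^3$ edges are erased. They include $\bar f$,
by (2). What remains consists of $N_S$, with its beads filled in, and of
connected pieces that each have at most one vertex in $N_S$.

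Consequently one face $\Omega^+$ is incident with $u$ and with the entire
upper boundary of $N_S$. The face $\Omega^-$ containing $\bar f$ is incident
with the entire lower boundary. Indeed, a path obstructing this would join two
vertices of $N_S$, or join $N_S-\{w,w'\}$ to $L^\circ$, or join the two
components of $L-\bar f$. The definition of $N_S$, (3) and (2) exclude these
possibilities.

Reflect each bead that meets $\Sigma$, fixing its ends. Move each piece that
meets $\Sigma$ into the face $\Omega^\pm$ on the opposite side of $N_S$,
keeping its attachment. This is possible because no such piece has a vertex in
$L^\circ$. The ends of every erased edge are again incident with a common
face, and $u$ is now incident with $\Omega^-$. Insert the erased edges and an
arc from $u$ to the crossing point on $f$, so that any two cross at most once.
This completion has at most $(105s^3)^2<(5s)^6$ new crossings. The
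contradiction establishes (4).

\smallskip
We now simplify each $\delta_g$, without changing the sets just defined.
Consider the boundary cycle of a bead of $N_g$. It is uncrossed. One of its
bridges in $G-g$, the main bridge, contains $v$, the outer edges, $P$ and the
other beads. All remaining bridges lie in $D$. Redraw those inside the bead as
in $\gamma$, on the side of the cycle that does not contain the main bridge.
Each of the others lies, in $\gamma$, between consecutive attachments of the
main bridge; redraw it there, close to the cycle. This creates no crossing and
leaves $M_g$, $g_0$ and $P$ alone. Having done this for every bead, we regard
$\delta_g$ as embedding each bead onto a disk whose interior contains nothing
else.

The simple closed curve $\delta_g(A)\cup M_g$ bounds two {\em pages}. The
vertex $v$ and the vertices of $L^\circ$ lie in the same page, because they
are joined along $g_0$ and $P^\circ$. Call it the lower page. A point of
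$\Sigma_g-g$ off $A$ has {\em sign} $+$ if its page agrees with its side of
$A$ in $\gamma$, and sign $-$ otherwise. On a bead the sign is determined by
the orientation of the bead, and it agrees with the sign of the edges attached
to the bead away from its ends. So the sign extends to a locally constant
function on $\Sigma_g-g$. Since $v$ has sign $-$ and $L^\circ$ has sign $+$,
we conclude the following.

\claim{5}{The arc $R$ of {\rm(4)} traverses every $g\in S$. In $\delta_g$ it
has sign $-$ before $g$ and sign $+$ after $g$.}

Put $Y=\bigcup_{g\in X}Y_g$. The apexes of each $g\in X$ are in $Y_g$, because
its ends have different signs. Applying (5) to pairs shows that the ends of
$g$ are not in $Y$.

From here on a {\em chord} is an edge of $D$, not on $A$, with both ends in
$Y$. Its {\em span} is the open interval of $A$ between its ends. The chords
cut the upper and lower disks into {\em chambers}. The two chambers containing
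$v$ and $L$ are the {\em roots}. Every other chamber has one chord separating
it from its root. The remaining chords of a chamber are its {\em children}.

Unless a chamber is a single face with all vertices in $Y$, its edges with an
end outside $Y$ form a connected set after $Y$ is removed. We call this set
its {\em body}. The closure of the body contains all vertices of the chamber.
In $\delta_g$, each chord and each body not containing $g$ has constant sign.

\claim{6}{A chamber contains at most $4s+2$ edges of $X$.}

For each such edge, draw an arc between its apexes through its two faces. The
arcs do not cross, and they are partially ordered by nesting over $A$. Of any
three of the edges, the middle one on $R$ separates the other two in the body,
by (5). So there is no antichain of size three. For an edge with apexes
$y,y'$, let $z$ be its end outside its arc. If another edge $g\in X$ is nested
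inside this arc, Lemma~\ref{lem:redraw} shows that $\delta_g$ has a crossing
on the cycle formed by $yzy'$ and a subpath of $A$, and hence on $yzy'$. Along
a chain the vertices $z$ are distinct. So chains have size at most $2s+1$, and
(6) follows.

\smallskip
It remains to count the edges $g\in X$ outside the roots. Let $\tau(g)$ be the
chord separating the chamber of $g$ from its root. Say that $g$ is
{\em under} a chord $\sigma$, on either side of $A$, if the span of $\sigma$
contains that of $\tau(g)$. Call an edge {\em plain} if it has no end in $Y$
or belongs to the body of a root. For a chord or body $\rho$, let $c(\rho,g)$
count the bodies on the other side of $A$ that have a plain edge crossing
$\rho$ in $\delta_g$.

\claim{7}{Let $\rho$ be the body of a chamber, let $0\le r\le s$, and let
$\sigma_1,\ldots,\sigma_{2r+1}\ne ww'$ be distinct children of it, with $g_i$
under $\sigma_i$. Then $c(\rho,g_i)\ge r+1$ for some $i$. Also, if $g_1$ is
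under a chord $\rho\ne ww'$, then $c(\rho,g_1)\ge1$.}

We treat the last assertion as the case $r=0$, $\sigma_1=\rho$. Let $J_i$ be
the span of $\sigma_i$. Choose $S$ containing all $g_i$, such that $Y_S$
contains the ends of every $\tau(g_i)$ and every vertex of $Y$ incident with
an edge of $D$ crossed in some $\delta_{g_i}$. This requires at most
$(2s+1)(4s+3)\le35s^2$ elements. Take $R$ from (4). It is disjoint from each
$\tau(g_i)$, since otherwise this chord would lie in a bead, which would then
contain $g_i$. Hence the points of $A$ that $R$ visits just before and just
after $g_i$ lie in $J_i$.

Number the $g_i$ in their order along $R$, and work in $\delta_g$ for
$g=g_{r+1}$. One component $R'$ of $R-g$ has the sign opposite to that of
$\rho$, and so is disjoint from the closure of $\rho$. Reversing $R$ and the
numbering if necessary, assume that $R'$ comes first.

For each $i\le r+1$, there is a subarc $R_i$ of $R'$, before $g_i$ and after
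$g_{i-1}$ if $i>1$, that runs from a point of $A\setminus\overline{J_i}$ to a
point of $J_i$ and is otherwise disjoint from $A$. The only exception is that
$R_1$ may begin at the first point of $R$. In that case extend it along the
boundary of $D$ to one of $w,w'$ that is not an end of $\sigma_1$.

The ends of $J_i$ are joined by a path with interior in $\rho$. This path is
disjoint from $R_i$, and their ends alternate on $A$. So they lie on opposite
sides of $A$ in $\gamma$. Having opposite signs, they lie in the same closed
page of $\delta_g$, and therefore they cross. Let $h_i$ be the edge of $R_i$
at such a crossing. If $h_i$ is on $R$, then $R$ contains its ends, because
$h_i$ is in no bead; by the choice of $S$ these ends are not in $Y$. Otherwise
$h_i$ belongs to the body of a root. So $h_i$ is plain.

Suppose that $h_i$ and $h_j$, with $i<j$, lie in one body. They have opposite
signs in $\delta_{g_i}$, so that body contains $g_i$. Then $R_i$, which avoids
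$\tau(g_i)$, lies between $\tau(g_i)$ and $A$. But $R_i$ starts outside
$\overline{J_i}$. Thus the $r+1$ bodies are distinct, and (7) holds.

\smallskip
Consider now only chords that have an edge of $X$ under them. By (7), each
root has at most $2s$ such children. For a child $\sigma$ of a non-root
chamber with body $\rho$, let $c(\sigma)$ be the minimum of $c(\rho,g)$ over
all $g$ under $\sigma$. If the chamber has no body, it has at most two
children, and we put $c(\sigma)=0$. In both cases (7) gives
$$\sum_{\sigma}2^{-1-c(\sigma)}\le1,$$
the sum being over the children of the chamber.

Let $\sigma^0,\ldots,\sigma^d=\sigma$ be the chords leading from a root to a
chord $\sigma$, and define the weight
$\mu(\sigma)=\sum_{i=1}^d(1+c(\sigma^i))$. As in Kraft's inequality, induction
shows that $\sum2^{-\mu(\sigma)}\le2s$ for each fixed $d$ and each side of
$A$. Since $\mu(\sigma)\ge d$, only $O(s^22^{s/2})$ chords have weight at most
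$s/2$.

Let $\sigma(g)$ be the innermost chord over $g$ on the side of $A$ opposite to
$g$, and let $\kappa(g)$ be the chamber that it separates from the root. If
there is no such chord, let $\kappa(g)$ be the root on that side.

\claim{8}{If $\sigma(g)$ exists, then $\mu(\tau(g))+\mu(\sigma(g))\le s$.}

By (7), each chord counted in the two weights crosses a body in $\delta_g$.
These crossings are distinct, and they pay for the terms $1$. The remaining
terms are bounded by a count of pairs of bodies $\rho,\rho'$ that cross. Each
pair is counted at most twice, so it suffices to show that a pair counted
twice has two crossings.

In such a pair neither body belongs to a root or contains $g$. They lie in one
page, so they have opposite signs and are disjoint. If they had only one
crossing, it would be between edges $h,h'$ with no end in $Y$. Choose faces at
$h$ and at $h'$ with different apexes. These are vertex-disjoint triangles
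with edges in $\rho$ and $\rho'$, respectively, so they cross a second time.
This gives (8).

\claim{9}{For each chamber $\kappa$, there are $O(s^3)$ edges $g$ with
$\kappa(g)=\kappa$.}

By (6), it suffices to bound the number of chords $\tau(g)$ by $O(s^2)$. In a
nested family of them, each is crossed in the witness for an edge under the
innermost one, by Lemma~\ref{lem:redraw}. So such a family has size at most
$2s$.

Suppose that $\tau(g_1),\ldots,\tau(g_{2s+3})$ have disjoint spans. Each span
contains a vertex of $\kappa$, since it lies neither in a single edge of $A$
nor in the span of a child of $\kappa$. Hence $\kappa$ has a body $\rho$. Let
$g$ be the middle one of the $g_i$ on an arc $R$ given by (4). By (5), the
bodies of $s+1$ of the other $g_i$ have the sign opposite to that of $\rho$ in
$\delta_g$. Such a body joins the ends of $\tau(g_i)$, while $\rho$ joins a
vertex in the span of $\tau(g_i)$ to a vertex in another span. So each of
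these bodies crosses $\rho$, contrary to $b(D)\le s$. This yields (9).

\smallskip
By (8), every $g\in X$ outside the roots has $\mu(\tau(g))\le s/2$, or
$\mu(\sigma(g))\le s/2$, or $\kappa(g)$ a root. Claims (6) and (9) now give
$|X|=O(s^52^{s/2})$.
\end{proof}

For a core $Z$ and an integer $s\ge1$, let $X_s(Z)$ be the set of edges that
are interior to a cell $\Delta$ of $Z$ and have a witness $\delta$ with
$\kr(\delta)<k-(5s)^6$ and $b(\Delta)\le s$.

\begin{lemma}\label{lem:count}
We have $|X_s(Z)|\le\poly(k)^{\sqrt s}\,2^{s/2}|Z|$.
\end{lemma}

\begin{proof}
Put $h=\lceil\sqrt s\rceil$, $s_j=s-j(2h-1)$, $W_0=Z$ and
$W_{j+1}=(W_j')^{+h}$. For $g\in X_s(Z)$ with its witness, choose the largest
$j$ such that $g$ is interior to a cell $\Delta$ of $W_j$ with
$b(\Delta)\le s_j$. Then $s_j\ge1$, so $j\le\sqrt s$ and
$$|W_j|\le(2^h\poly(k))^j|Z|\le\poly(k)^{\sqrt s}\,2^{(s-s_j)/2}|Z|.$$

Fix $j$. At most $3|W_{j+1}|$ edges belong to faces of $W_{j+1}$. For any
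other $g$ assigned to $j$, apply Lemma~\ref{lem:levels} to the cells
containing $g$ of $(W_j')^{+i}$, $0\le i\le h$. We obtain a cheap disk
$\Theta$. Case (i) of Lemma~\ref{lem:cheap} would give $\kr(G)<k$. So there is
a defect $g_0$ crossing a boundary edge $f$, and the associated disk $D$ lies
in $\Delta$.

Within one cell of $W_j'$, the cells of $(W_j')^{+i}$ have $O(2^ik)$ boundary
edges in total. Thus there are $(2^hk)^{O(1)}|W_j|$ choices for $\Theta$, $f$
and the apexes of $g_0$. The ends of $g_0$ are common neighbors of its apexes,
so Theorem~\ref{thm:HS} leaves $\poly(k)$ choices for $g_0$. By
Lemma~\ref{lem:twist}, each choice serves $O(s^52^{s_j/2})$ edges $g$. Summing
over $j$ completes the proof.
\end{proof}

\section{Growing the core}\label{sec:grow}

\begin{lemma}\label{lem:faces}
The triangulation $T$ has at most $2^{k/2+O(k^{14/15})}\varphi$ faces.
\end{lemma}

\begin{proof}
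Fix a witness for every real edge. Put $\ell=\lceil k^{1/7}\rceil$ and
$a_j=k-j(2\ell-1)$. We construct cores $Z_0\subseteq Z_1\subseteq\cdots$ with
$$|Z_{j+1}|\le2^\ell\poly(k)^{\sqrt\ell}\,|Z_j|$$
such that every edge $e$ interior to a cell $\Delta$ of $Z_j$ satisfies at
least one of the following:
\begin{itemize}
\item[(a)] $b(\Delta)\le a_j$ in the witness for $e$;
\item[(b)] $e$ has depth at most $a_j/2+3\ell$;
\item[(c)] $e$ lies on a geodesic of $\Delta$ with at most $a_j+3\ell$ faces.
\end{itemize}
For $Z_0$, condition (a) always holds. Suppose that $Z=Z_j$ has been
constructed and that $a_{j+1}\ge(10\ell)^6$. We begin with an observation,
which follows by taking the maximal subpath through $e$ in the cell.

\claim{1}{Let $e$ lie on a geodesic from $x$, with $t$ faces, of some disk.
Let $e$ be interior to a cell contained in that disk. Then either $e$ has
depth at most $t/2$ relative to the core of that cell, or $e$ lies on an
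initial subpath that is a geodesic of the cell from $x$.}

\claim{2}{Every face at a vertex $x$ of $Z$ is within distance $a_j+1$ of
$Z'$.}

For (2), take an edge of the face incident with $x$. We may assume that it is
interior to a cell of $Z'$. If it satisfies (a) or (b), its depth is at most
$a_j$, using Lemma~\ref{lem:depth}. If it satisfies (c), the geodesic starts
from a vertex $x'\ne x$ of $Z$. The cell of $Z'$ does not contain $x'$, so (1)
bounds the depth by $(a_j+3\ell)/2\le a_j$. Thus (2) holds.

\claim{3}{There is a core $Z''\supseteq Z'$ with $|Z''|\le\poly(k)|Z|$ such
that every geodesic of a cell of $Z$ meets $Z''$ within its first $a_j+1$
faces.}

Consider a cell of $Z'$ containing a vertex $x$ of $Z$. Take a breadth-first
forest of its faces, rooted at those with a boundary edge. In each tree,
select the first and last of its faces in the order around $x$, if it has any,
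and add their paths to the root. Let $Z''$ be the result of doing this in
every such cell.

The two added paths of a tree enclose all its other faces at $x$. Hence every
path in the cell from a face at $x$ to a face with a boundary edge meets an
added face. By (2), each added face is reached from $x$ by a path of at most
$a_j+1$ faces in the cell. Geodesics are shortest paths, so (3) follows.

\smallskip
Define cores $V_0,\ldots,V_\ell$ as follows. Start from $Z''$ if $i=0$, and
from $V_{i-1}^+$ otherwise. Obtain $V_i$ by using Lemma~\ref{lem:sep} to
separate the two apexes of every edge of $X_{2i+1}(Z)$. For $i\ge1$ we have
$$|V_i|+2\le2(|V_{i-1}|+2)+4k|X_{2i+1}(Z)|.$$
By Lemma~\ref{lem:count}, the core $Z_{j+1}=V_\ell$ has the required size.

Let $e$ be interior to a cell of $Z_{j+1}$, and let $\Delta$ be its cell in
$Z$. If $e$ satisfied (b), it still does, because its depth has dropped by at
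least $\ell$. If it satisfied (c), it now satisfies (b) or (c), by (1) and
(3).

Suppose that $e$ satisfied (a) and no longer does. Let $\Delta_i$ be its cell
in $V_i$. Lemma~\ref{lem:levels} gives an index $1\le i<\ell$ with
$b(\Delta_i)=a_j-2i+1$, and a cheap disk $\Theta$ between $\Delta_i$ and
$\Delta_{i-1}$. Thus
$$b(\Theta)\ge(10\ell)^6\qquad\hbox{and}\qquad b(\Delta)-b(\Theta)\le2i-1.$$
By Lemma~\ref{lem:defect}, a defect of $\Theta$ would belong to
$X_{2i-1}(Z)$. Both of its apexes would lie in $\Delta_{i-1}$, contrary to the
construction of $V_{i-1}$. So Lemma~\ref{lem:cheap} shows that $e$ lies on a
geodesic of $\bar\Theta\subseteq\Delta$ with at most $a_j+1$ faces. By (1), it
now satisfies (b) or (c). The construction of $Z_{j+1}$ is complete.

Stop at the first $j$ with $a_{j+1}<(10\ell)^6$. Then $j\le k/(2\ell-1)$. By
(a)--(c) and Lemma~\ref{lem:depth}, every face is within distance $O(\ell^6)$
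of $Z_j$. Hence the number of faces is at most
$$2^{O(\ell^6)}\bigl(2^\ell\poly(k)^{\sqrt\ell}\,\bigr)^{k/(2\ell-1)}|Z_0|
\le2^{k/2+O(k^{13/14}\log2k)}\varphi,$$
which implies the lemma.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:edges}.}
Put $\varepsilon=2^{-k/2-ck^{14/15}}$, with $c$ sufficiently large. If $G$ is
$2$-connected, Lemma~\ref{lem:faces} gives $\varepsilon n\le\varphi$, and so
$$m\le(3-\varepsilon)n+5\kr(G)-6.$$
In general, the crossing number is additive over blocks. So each block $G_i$
with an edge is nonplanar and $\min(k,\kr(G_i))$-crossing-critical, and it
satisfies the displayed inequality with the same $\varepsilon$. If there are
$t$ such blocks, their orders sum to at most $n+t$. Adding the $t$
inequalities gives the theorem.\qed

\section{Building large examples}\label{sec:build}

Like Hlin\v{e}n\'y's graphs~\cite{Hli}, ours consist of a cylinder and an edge
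that has to cross it. We let the circumference of the cylinder double from
one cycle to the next.

\begin{lemma}\label{lem:build}
Let $k\ge20$, $q=\lceil\log_2k\rceil+1$ and $p\ge16q+13$. There is a
$k$-crossing-critical graph of crossing number $k$ with $n\ge2^{(k-5)/2}p$
vertices and at least $3n-3p-6$ edges.
\end{lemma}

\begin{proof}
We build nested edge-disjoint cycles $C_1,\ldots,C_k$, starting with a cycle
of length $p$. To {\em double} a cycle, erect a triangle with a new vertex on
each of its edges; the new edges form the next cycle. To {\em halve} a cycle,
draw the next cycle through every second vertex. Immediately after a doubling,
a halving always uses the new vertices.

Write $k-2q-3=r+r'$ with $r\le r'\le r+1$. Double $q$ times and halve once;
then double $r'$ times and halve $r$ times; then double once and halve $q$
times. Join a new vertex $x$ to all of $C_1$, and a new vertex $y$ to all of
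$C_k$. The result is a simple triangulation on
$n\ge2^{q-1+r'}p\ge2^{(k-5)/2}p$ vertices. At most $3p$ of its edges lie
outside the cycles $C_i$. Let $G$ be obtained by adding the edge $xy$.

A {\em route} is a path of faces from $x$ to $y$ that crosses each $C_i$ once
and crosses no other edge. Every edge $e$ of every $C_i$ is crossed by a
route. Drawing $xy$ along that route shows that $\kr(G)\le k$ and
$\kr(G-e)<k$. It suffices to show that $\kr(G)\ge k$, for then a minimal
spanning subgraph of crossing number $k$ contains all the $C_i$ and has the
required properties.

The {\em caps} are the disk bounded by $C_q$ that contains $x$, and the disk
bounded by $C_{k-q+1}$ that contains $y$. The $k-2q-2$ {\em middle} cycles
$C_{q+2},\ldots,C_{k-q-1}$ are vertex-disjoint from the caps. The annulus
between the caps has a rotational symmetry of order $2^{q-1}p$. So we can fix
$2^{q-1}p$ routes that have no common face in this annulus. A face in a cap
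lies on at most $2^{q-1}$ of them.

Suppose that $G$ has a good drawing with fewer than $k$ crossings. Call a face
of the triangulation {\em clean} if its edges are uncrossed. Deleting the
vertices of a facial triangle leaves $G$ connected, so every clean triangle
bounds a face of the drawing. Fewer than $4k$ faces are not clean. Hence one
of our routes is clean between the caps. It gives a curve from one cap to the
other that crosses each middle cycle once. Close this curve by a path in the
union of the caps and $xy$. By parity, each middle cycle crosses $xy$ or a
cap. If it crosses a cap, it does so at least twice, because every edge of a
cap lies in a triangle of that cap.

Let $a$ be the number of middle cycles that cross $xy$. Then
$a+2(k-2q-2-a)\le k-1$, so at most $k-1-a\le4q+2$ crossings involve an edge of
a cap. The proportion of our routes that are not entirely clean is therefore
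at most
$$\frac{4(4q+2)}{p}+\frac{4k}{2^{q-1}p}\le\frac{16q+12}{p}<1.$$
A clean route gives a curve from $x$ to $y$ that crosses every $C_i$ exactly
once. By parity $xy$ crosses all $k$ cycles, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
Theorem~\ref{thm:edges} and the bound $\kr(G)\le2.5k+16$ give
$n(k)\le2^{k/2+o(k)}$ and $d(k)\le6-2^{-k/2-o(k)}$.

The graphs of Lemma~\ref{lem:build} have average degree at least
$6-(6p+12)/n\ge6-40\cdot2^{-k/2}$. Since $p$ can be arbitrarily large,
$d(k)\ge6-40\cdot2^{-k/2}$ for $k\ge20$.

Finally, let $k$ be large, and put $p=16\lceil\log_2k\rceil+29$ and
$k'=k-9(p+2)$. Take the graph of Lemma~\ref{lem:build} for $k'$ and $p$, and
attach $p+2$ copies of $K_7$, each at a single vertex. The graph $K_7$ has
crossing number $9$ and is edge-transitive, so it is $9$-crossing-critical.
The resulting graph is therefore $k$-crossing-critical. Each copy adds $6$
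vertices and $21$ edges, so the average degree is at least six. Hence
$n(k)\ge2^{k/2-O(\log k)}$.\qed

\begin{thebibliography}{99}

\bibitem{Bok} D.~Bokal, Infinite families of crossing-critical graphs with
prescribed average degree and crossing number, {\em J. Graph Theory} 65
(2010), 139--162.

\bibitem{BBDH} D.~Bokal, M.~Bra\v{c}i\v{c}, M.~Der\v{n}\'ar and
P.~Hlin\v{e}n\'y, On degree properties of crossing-critical families of
graphs, {\em Electron. J. Combin.} 26 (2019), \#P1.53.

\bibitem{CM} S.~Cabello and B.~Mohar, Crossing number and weighted crossing
number of near-planar graphs, {\em Algorithmica} 60 (2011), 484--504.

\bibitem{CGHMW} I.~Choi, J.~B.~Gauci, P.~Hlin\v{e}n\'y, T.~Masa\v{r}\'{\i}k
and A.~Wesolek, The crossing number of crossing-critical graphs revisited,
arXiv:2611.40340.

\bibitem{DJMMUW} V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin, T.~Ueckerdt and
D.~R.~Wood, Planar graphs have bounded queue-number, {\em J. ACM} 67 (2020),
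Article 22.

\bibitem{DHM} Z.~Dvo\v{r}\'ak, P.~Hlin\v{e}n\'y and B.~Mohar, Structure and
generation of crossing-critical graphs, arXiv:1803.01931.

\bibitem{HST} C.~Hern\'andez-V\'elez, G.~Salazar and R.~Thomas, Nested cycles
in large triangulations and crossing-critical graphs, {\em J. Combin. Theory
Ser. B} 102 (2012), 86--92; arXiv:0911.4690.

\bibitem{Hli} P.~Hlin\v{e}n\'y, New infinite families of almost-planar
crossing-critical graphs, {\em Electron. J. Combin.} 15 (2008), \#R102.

\bibitem{HS} P.~Hlin\v{e}n\'y and G.~Salazar, Stars and bonds in
crossing-critical graphs, {\em J. Graph Theory} 65 (2010), 198--215.

\bibitem{LT} R.~J.~Lipton and R.~E.~Tarjan, A separator theorem for planar
graphs, {\em SIAM J. Appl. Math.} 36 (1979), 177--189.

\bibitem{Moh} B.~Mohar, On the crossing number of almost planar graphs,
{\em Informatica} 30 (2006), 301--303.

\bibitem{RT} R.~B.~Richter and C.~Thomassen, Minimal graphs with crossing
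number at least $k$, {\em J. Combin. Theory Ser. B} 58 (1993), 217--224.

\bibitem{Ris} A.~Riskin, The crossing number of a cubic plane polyhedral map
plus an edge, {\em Studia Sci. Math. Hungar.} 31 (1996), 405--413.

\bibitem{Sal} G.~Salazar, Infinite families of crossing-critical graphs with
given average degree, {\em Discrete Math.} 271 (2003), 343--350.

\end{thebibliography}

\end{document}
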